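\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Skew}{Skew}

\title{Harmonic Almost Contact Structures by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic section, harmonic map, almost contact metric structure,
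isometric embedding, rough Laplacian}
\subjclass[2020]{53C10, 53C43, 53D15, 58E20}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Vergara-Diaz and Wood which
computes the vertical tension field of an almost contact metric structure
$(\phi,\xi)$. When $\phi$ and $\xi$ are given weights $1/4$ and $3/2$, the
bundle of all such structures sits isometrically in a vector bundle, so the
vertical tension field is an orthogonal projection of the rough Laplacian of
$(\phi,\xi)$. The coupling term in the equations then arises from the
Leibniz rule for $\phi\xi=0$. The harmonic map equations follow from the
same embedding.
\end{abstract}

\maketitle

\section{Introduction}

The almost contact metric structures in an oriented Riemannian vector bundle
$\E\to M$ of rank $2k+1$ are the sections $\s=(\phi,\xi)$ of a bundle
$N\to M$ with fibre $SO(2k+1)/U(k)$. Each consists of a unit section $\xi$
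and a complex structure $J=\phi|\D$ in $\D=\xi^\perp$. Vergara-Diaz and Wood
computed the vertical tension field of $\s$, and deduced that $\s$ is a
harmonic section exactly when $J$ is harmonic and $\xi$ satisfies the
equation of a harmonic unit field, modified by a term bilinear in the
derivatives of $\xi$ and $J$ \cite[Theorem 3.2]{VW}. This is the central
result of their paper, on which its examples depend.

The proof in \cite{VW} rests on Wood's theory of homogeneous fibre bundles
\cite{W3}, which for a naturally reductive fibre expresses the vertical
tension field as a codifferential with respect to the canonical connection.
The homogeneous connection form and the canonical connection are then worked
out on each of the two summands of the isotropy representation, by means of
a universal almost contact structure. Gonz\'alez-D\'avila and Mart\'\i n
Cabrera \cite{GM1,GM2} later treated the case $\E=TM$ using the intrinsic
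torsion and the first variation of energy, and Loubeau and S\'a Earp
\cite{LS} made the method of \cite{W3} into a general procedure. These
treatments share three steps: the vertical tension field is identified with
the divergence of the torsion, the torsion is expressed in terms of the
structure tensors, and this expression is differentiated.

The proof given here takes none of these steps. In \S2 we observe that the
tautological inclusion $N\subset\Skew(\E)\oplus\E$ is isometric, once the two
summands are weighted by $1/4$ and $3/2$. A single piece of linear algebra
proves this and gives the orthogonal projection onto the tangent spaces of
the fibres (Proposition 2.3). The vertical tension field is therefore found
just as for a unit vector field, by projecting a rough Laplacian. In \S3 its
two components are read off with the Leibniz rule, which proves
\cite[Theorem 3.2]{VW} for arbitrary $\E$ (Theorem 3.2). The only results of
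Riemannian geometry required are the formulae of Koszul and Gauss. In \S4,
which is not needed for the main theorem, we recover the companion result
\cite[Theorem 3.4]{VW} on harmonic maps (Theorem 4.2).

Computing a tension field by projection from an ambient space is an idea of
Eells and Sampson \cite{ES}, and is familiar for sphere bundles \cite{GMS}.
Lemmas 2.1 and 4.1 are standard properties of the Sasaki metric (cf.\
\cite{K,I,GMS}), whose proofs are included for completeness. The condition
that a tensor orbit be homothetic to the normal homogeneous space appears as
a hypothesis in the work of Fadel, Loubeau, Moreno and S\'a Earp
\cite[condition $(*)$]{FLMS}, who note that it holds whenever the isotropy
representation is irreducible. Our point is that in almost contact geometry,
where irreducibility fails, a choice of weights restores this condition, and
the theorem then follows at once. The weights themselves are implicit in the
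known formulae for the torsion \cite[(3-1)]{VW}, \cite[\S3]{GM2}.

\section{Extrinsic Almost Contact Geometry}

Throughout, $(M,g)$ is any Riemannian manifold, and a \textsl{Riemannian
vector bundle} is one with a fibre metric and a metric connection $\nabla$.
Calculations at $x\in M$ use a local orthonormal frame $\{E_i\}$ of $TM$ with
$\nabla E_i(x)=0$. We write $\nabla_i=\nabla_{E_i}$, sum over repeated
indices, and put $\Delta=\Tr\nabla^2=-\nabla^*\nabla$. Thus
$\Delta=\nabla_i\nabla_i$ at $x$.

Let $\W\to M$ be a Riemannian vector bundle. Its total space carries the
\textsl{Sasaki metric}, for which the horizontal and vertical spaces at
$p\in\W_x$ are orthogonal copies of $T_xM$ and $\W_x$. Let $N\subset\W$ be a
fibre subbundle invariant under parallel translation, with the induced
metric. Then $T_pN$ is the sum of the horizontal space of $\W$ and the
vertical space $\V_p=T_p(N_x)\subset\W_x$. A section $\s$ of $N$ has vertical
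derivative $d^v\s=\nabla\s$, and \textsl{vertical tension field}:
\[
\tau^v\s=\Tr\nabla^vd^v\s,
\]
where $\nabla^v$ is the connection in $\V$ obtained by projecting the
Levi-Civita connection of $N$. One calls $\s$ a \textsl{harmonic section} if
$\tau^v\s=0$.

\begin{lemma}
$\tau^v\s$ is the orthogonal projection of $\Delta\s$ onto $\V$.
\end{lemma}

\begin{proof}
Let $\tilde\nabla$ be the Levi-Civita connection of the Sasaki metric, and
fix $p\in\W_x$. Say that a sum $X^h+w^v$ of a horizontal and a vertical lift
is \textsl{adapted} if $\nabla X$ and $\nabla w$ vanish at $x$. Inner
products of adapted fields have zero differential at $p$. Moreover:
\begin{equation}\label{brackets}
[u^v,w^v]=0,\qquad [X^h,w^v]=(\nabla_Xw)^v.
\end{equation}
So if $A,u^v,w^v$ are adapted then every term of Koszul's formula for
$\la\tilde\nabla_Aw^v,u^v\ra$ vanishes at $p$. The connection induced by
$\tilde\nabla$ in the vertical bundle of $\W$ is therefore the pullback of
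$\nabla$, since at $p$ both annihilate an adapted vertical frame. By Gauss'
formula for $N\subset\W$, $\nabla^v$ is the projection of this connection
onto $\V$. Apply this to $d^v\s=\nabla\s$ and take the trace.
\end{proof}

\begin{example}
For the unit sphere bundle, the normal space to the fibre at $\xi$ is
$\mathbb R\xi$. Since $\la\Delta\xi,\xi\ra=-|\nabla\xi|^2$, a unit section
$\xi$ is harmonic if and only if $\Delta\xi+|\nabla\xi|^2\xi=0$. The twistor
bundle of a Riemannian vector bundle of even rank lies in the bundle of
skew-symmetric endomorphisms, and the tangent (resp.\ normal) space to its
fibre at $J$ consists of those which anticommute (resp.\ commute) with $J$.
So $J$ is harmonic if and only if $[J,\Delta J]=0$. These are the criteria of
\cite{W2} and \cite{W1}.
\end{example}

Now let $\E\to M$ be an oriented Riemannian vector bundle of rank $2k+1$, and
give the bundle $\Skew(\E)$ of skew-symmetric endomorphisms the metric
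$\la a,b\ra=-\Tr(ab)$. Define:
\[
\W=\Skew(\E)\oplus\E,
\]
with the connection induced by $\nabla$. Let $N\subset\W$ consist of the
pairs $(\phi,\xi)$ which in some positively oriented orthonormal frame take
the standard form:
\[
\phi e_j=e_{k+j},\quad \phi e_{k+j}=-e_j\quad(1\leqslant j\leqslant k),
\qquad \xi=e_{2k+1},\quad\phi\xi=0.
\]
Then $N$ is invariant under parallel translation, and is the quotient of the
oriented orthonormal frame bundle by $U(k)$. Its sections are the
\textsl{almost contact metric structures} in $\E$.

We recall the metric on $N$ used in \cite{VW}. Fix $\s=(\phi,\xi)\in N_x$,
and put $\D=\xi^\perp$ and $J=\phi|\D$. Write $v_\D$ for the $\D$-component
of $v\in\E_x$, and for $a\in\Skew(\E_x)$ define $a_\D\in\Skew(\D)$ by
$a_\D u=(au)_\D$. Then $a$ is determined by its two blocks $a_\D$ and
$a\xi\in\D$, and:
\begin{equation}\label{blocks}
\la a,b\ra=\la a_\D,b_\D\ra+2\la a\xi,b\xi\ra.
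\end{equation}
The fibre $N_x$ is the $SO(\E_x)$-orbit of $\s$, so $\V_\s$ consists of the
vectors:
\[
a\cdot\s=([a,\phi],\,a\xi),\qquad a\in\Skew(\E_x),
\]
and the blocks of $[a,\phi]$ are:
\begin{equation}\label{comm}
[a,\phi]_\D=[a_\D,J],\qquad [a,\phi]\xi=-J(a\xi).
\end{equation}
Thus $a\cdot\s=0$ exactly when $a\xi=0$ and $a_\D$ commutes with $J$. The
orthogonal complement of this isotropy algebra is:
\[
\fm=\{a\in\Skew(\E_x):a_\D J=-Ja_\D\},
\]
and the \textsl{canonical isomorphism} $I\colon\V_\s\to\fm$ is given by
$I(a\cdot\s)=a$ for $a\in\fm$. The metric of \cite{VW} is the orthogonal sum
of the horizontal lift of $g$ and the metric in $\V$ which makes $I$ an
isometry. For $V\in\V_\s$, the components denoted there by
$(I_1V)\hat{\ }$ and $(I_2V)\hat{\ }$ are the blocks $(IV)_\D$ and $(IV)\xi$.

We give $\W$ the following parallel fibre metric:
\begin{equation}\label{weights}
|(b,v)|^2=\tfrac14|b|^2+\tfrac32|v|^2,
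\end{equation}
and define a linear map $L\colon\W_x\to\fm$ by its blocks:
\begin{equation}\label{L}
L(b,v)_\D=\tfrac14[J,b_\D],\qquad
L(b,v)\xi=\tfrac14J(b\xi)+\tfrac34v_\D.
\end{equation}
Its values lie in $\fm$ because $[J,b_\D]$ anticommutes with $J$.

\begin{proposition}\leavevmode

\noindent{\rm(a)}\quad The inclusion $N\subset\W$ is isometric.

\noindent{\rm(b)}\quad $L$ is orthogonal projection onto $\V_\s$, followed
by $I$.
\end{proposition}

\begin{proof}
For all $w=(b,v)\in\W_x$ and $a\in\Skew(\E_x)$, equations
\eqref{blocks}--\eqref{L} give:
\begin{equation}\label{adjoint}
\begin{aligned}
\la w,a\cdot\s\ra
&=\tfrac14\la b_\D,[a_\D,J]\ra-\tfrac12\la b\xi,J(a\xi)\ra
  +\tfrac32\la v,a\xi\ra\\
&=\la\tfrac14[J,b_\D],a_\D\ra
  +2\la\tfrac14J(b\xi)+\tfrac34v_\D,\,a\xi\ra=\la Lw,a\ra.
\end{aligned}
\end{equation}
If $a\in\fm$ then by \eqref{comm}:
\[
L(a\cdot\s)_\D=\tfrac14[J,[a_\D,J]]=a_\D,\qquad
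L(a\cdot\s)\xi=\tfrac14a\xi+\tfrac34a\xi=a\xi.
\]
Hence $L=I$ on $\V_\s$, whereas $L=0$ on $\V_\s^\perp$ by \eqref{adjoint}.
This proves (b). Taking $w=a\cdot\s$ in \eqref{adjoint} now gives
$|a\cdot\s|^2=|a|^2$ for all $a\in\fm$. This proves (a), since $N$ and $\W$
have the same horizontal spaces.
\end{proof}

\section{The Vertical Tension Field}

Let $\s=(\phi,\xi)$ be a section of $N$. By Lemma 2.1 and Proposition 2.3:
\begin{equation}\label{tension}
I\tau^v\s=L(\Delta\phi,\Delta\xi),
\end{equation}
so it only remains to find the blocks of $\Delta\phi$. Let $\bar\nabla$ be
the projected connection in $\D$, and $\bar\Delta=\Tr\bar\nabla^2$. In the
notation of \cite{VW}:
\[
T(\phi)=(\bar\nabla_iJ)(\nabla_i\xi),\qquad
\bar\tau(J)=\tfrac14[\bar\nabla^*\bar\nabla J,J]=\tfrac14[J,\bar\Delta J].
\]
We also write $(u\wedge v)w=\la v,w\ra u-\la u,w\ra v$.

\begin{lemma}\leavevmode

\noindent{\rm(a)}\quad
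$(\Delta\phi)_\D=\bar\Delta J-(J\nabla_i\xi)\wedge\nabla_i\xi$\textup;
\qquad
{\rm(b)}\quad $(\Delta\phi)\xi=-J(\Delta\xi)_\D-2T(\phi)$.
\end{lemma}

\begin{proof}
(a)\quad If $b$ and $u$ are sections of $\Skew(\E)$ and $\D$ respectively,
then:
\begin{equation}\label{split}
bu=b_\D u-\la b\xi,u\ra\xi,\qquad
\nabla_Xu=\bar\nabla_Xu-\la\nabla_X\xi,u\ra\xi.
\end{equation}
Substituting into $(\nabla_Xb)u=\nabla_X(bu)-b\nabla_Xu$ and taking
$\D$-components gives:
\begin{equation}\label{leibniz}
(\nabla_Xb)_\D=\bar\nabla_X(b_\D)+(b\xi)\wedge\nabla_X\xi.
\end{equation}
From \eqref{leibniz} with $b=\phi$, and the derivative of $\phi\xi=0$:
\begin{equation}\label{first}
(\nabla_X\phi)_\D=\bar\nabla_XJ,\qquad(\nabla_X\phi)\xi=-J\nabla_X\xi.
\end{equation}
Now apply \eqref{leibniz} again, with $b=\nabla_i\phi$ and $X=E_i$.

\noindent(b)\quad By the Leibniz rule:
\[
0=\Delta(\phi\xi)
=(\Delta\phi)\xi+2(\nabla_i\phi)(\nabla_i\xi)+\phi\,\Delta\xi.
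\]
The outer terms lie in $\D$, and the middle term has $\D$-component
$2T(\phi)$ by \eqref{first}.
\end{proof}

We can now prove the theorem of Vergara-Diaz and Wood
\cite[Theorem 3.2]{VW}.

\begin{theorem}
Every almost contact metric structure $\s=(\phi,\xi)$ in $\E$ satisfies:

\smallskip\noindent{\rm(a)}\quad $(I\tau^v\s)_\D=\bar\tau(J)$\textup;

\smallskip\noindent{\rm(b)}\quad
$(I\tau^v\s)\xi=-\nabla^*\nabla\xi+|\nabla\xi|^2\xi-\tfrac12JT(\phi)$.

\smallskip\noindent
The harmonic sections of $N$ are thus the structures for which $J$ is
harmonic and:
\begin{equation}\label{hse}
\nabla^*\nabla\xi=|\nabla\xi|^2\xi-\tfrac12JT(\phi).
\end{equation}
In particular, when both $\xi$ and $J$ are harmonic, $T(\phi)=0$ is necessary
and sufficient for $\s$ to be a harmonic section.
\end{theorem}

\begin{proof}
For $u\in\D$, conjugation by $J$ takes $Ju\wedge u$ to
$J^2u\wedge Ju=Ju\wedge u$. So the last term of Lemma 3.1\,(a) commutes with
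$J$. Therefore \eqref{tension}, \eqref{L} and Lemma 3.1 give:
\begin{align*}
(I\tau^v\s)_\D&=\tfrac14[J,(\Delta\phi)_\D]=\tfrac14[J,\bar\Delta J],\\
(I\tau^v\s)\xi&=\tfrac14J\bigl((\Delta\phi)\xi\bigr)+\tfrac34(\Delta\xi)_\D
=(\Delta\xi)_\D-\tfrac12JT(\phi).
\end{align*}
Since $(\Delta\xi)_\D=\Delta\xi+|\nabla\xi|^2\xi$, these are (a) and (b). The
remaining assertions follow by Example 2.2.
\end{proof}

\begin{remarks}\leavevmode

\noindent(1)\quad Comparison of blocks shows that
$L(b,v)=\frac14[\phi,b]+\frac34v\wedge\xi$. So by \eqref{tension} the two
harmonic section equations amount to the single equation
$[\phi,\Delta\phi]=3\,\xi\wedge\Delta\xi$. For criteria involving rough
Laplacians, derived from the intrinsic torsion, see \cite{GM2}.

\noindent(2)\quad If the weight $3/2$ in \eqref{weights} is replaced by
$\lambda>0$, and $N$ is given the induced metric, then \eqref{adjoint} holds
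with $\lambda/2$ in place of $3/4$ in \eqref{L}. The harmonic section
equations become $\bar\tau(J)=0$ and
$(\lambda+\frac12)(\Delta\xi)_\D=JT(\phi)$. For $\lambda=1/2$ these are the
equations found in \cite[Theorem 5.4]{VW} for the almost Hermitian structure
of $M\times\mathbb R$.
\end{remarks}

\section{Harmonic Maps}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $\tau(\s)$ be the
tension field of $\s\colon M\to N$. The following holds for any
$N\subset\W$ as in Lemma 2.1.

\begin{lemma}
The vertical part of $\tau(\s)$ is $\tau^v\s$, and its horizontal part is
given by:
\[
\la\tau(\s),X^h\ra=\la R(E_i,X)\s,\nabla_i\s\ra.
\]
\end{lemma}

\begin{proof}
By Gauss' formula $\tau(\s)$ is the part tangent to $N$ of the tension field
$\tilde\tau$ of $\s\colon M\to\W$. Let $p=\s(x)$, and let $B=X^h+w^v$ and
$A_i$ be adapted fields, with $A_i(p)=d\s(E_i)$. Differentiating the identity
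$\la d\s(E_i),B\ra=g(E_i,X)+\la\nabla_i\s,w\ra$ along $E_i$ at $x$ gives:
\[
\la\tilde\tau,B\ra
=\la\Delta\s,w\ra-\la A_i,\tilde\nabla_{A_i}B\ra
=\la\Delta\s,w\ra-\la A_i,[A_i,B]\ra,
\]
since $|A_i|^2$ has zero differential at $p$. By \eqref{brackets}, at $p$ we
have $[A_i,B]=[E_i^h,X^h]=-(R(E_i,X)p)^v$. Hence:
\[
\la\tilde\tau,B\ra=\la\Delta\s,w\ra+\la R(E_i,X)\s,\nabla_i\s\ra,
\]
and the result follows from Lemma 2.1.
\end{proof}

Return to an almost contact metric structure $\s$, with $R$ now the curvature
of $\E$. As in \cite{VW}, let $\psi=I\circ d^v\s$, and let $\Psi$ be half the
$\fm$-component of $R$. Since $\psi=L\nabla\s$, equations \eqref{L} and
\eqref{first} give:
\begin{equation}\label{psi}
\psi(X)_\D=\tfrac12J\bar\nabla_XJ,\qquad\psi(X)\xi=\nabla_X\xi.
\end{equation}
The $1$-form $\la\psi,\Psi\ra(X)=\la\psi(E_i),\Psi(E_i,X)\ra$ splits by
\eqref{blocks} as the sum of:
\begin{equation}\label{parts}
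\la\psi_1,\Psi_1\ra(X)=\tfrac12\la\psi(E_i)_\D,R(E_i,X)_\D\ra,\qquad
\la\psi_2,\Psi_2\ra(X)=\la\psi(E_i)\xi,R(E_i,X)\xi\ra.
\end{equation}
By Lemma 4.1 and \eqref{adjoint}:
\[
\la\tau(\s),X^h\ra=\la R(E_i,X)\cdot\s,\nabla_i\s\ra=2\la\psi,\Psi\ra(X).
\]
So a harmonic section $\s$ is a harmonic map if and only if
$\la\psi,\Psi\ra=0$. Lemma 4.1 also shows that a harmonic unit section $\xi$
is a harmonic map if and only if $\la R(E_i,X)\xi,\nabla_i\xi\ra=0$ for all
$X$. For the section $\bar\s$ of the twistor bundle of $\D$ defined by $J$,
the corresponding condition is the vanishing of:
\[
\la\bar\psi,\bar\Psi\ra(X)
:=\tfrac18\la[\bar R(E_i,X),J],\bar\nabla_iJ\ra
=\tfrac14\la\bar R(E_i,X),J\bar\nabla_iJ\ra,
\]
where $\bar R$ is the curvature of $\bar\nabla$. (This is the normalization
under which \cite[Theorem 3.4]{VW} holds; the factor $1/4$ is not displayed
in \cite[(3-6)]{VW}.)

\begin{theorem}
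The following hold for every $X\in TM$.

\smallskip\noindent{\rm(a)}\quad
$\la\psi_1,\Psi_1\ra(X)=\tfrac14\la R(E_i,X)_\D,J\bar\nabla_iJ\ra
=\la\bar\psi,\bar\Psi\ra(X)+\tfrac12\la JT(\phi),\nabla_X\xi\ra$,

\noindent
and for a harmonic section the last term equals
$-\la\nabla^*\nabla\xi,\nabla_X\xi\ra$.

\smallskip\noindent{\rm(b)}\quad
$\la\psi_2,\Psi_2\ra(X)=\la R(E_i,X)\xi,\nabla_i\xi\ra$.

\smallskip\noindent
Consequently a harmonic section $\s$ is a harmonic map whenever $\bar\s$ and
$\xi$ are harmonic maps.
\end{theorem}

\begin{proof}
Inserting \eqref{psi} in \eqref{parts} gives (b) and the first equality of
(a). The second of equations \eqref{split} implies Gauss' equation:
\[
R(E_i,X)_\D=\bar R(E_i,X)+\nabla_X\xi\wedge\nabla_i\xi.
\]
Since $\la u\wedge v,c\ra=2\la u,cv\ra$ for skew-symmetric $c$, the second
equality of (a) follows. For a harmonic section its last term is rewritten
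using \eqref{hse} and $\la\xi,\nabla_X\xi\ra=0$; it therefore vanishes if
$\xi$ is harmonic. If $\bar\s$ and $\xi$ are harmonic maps then
$\la\bar\psi,\bar\Psi\ra$ and $\la\psi_2,\Psi_2\ra$ vanish as well, so
$\la\psi,\Psi\ra=0$.
\end{proof}

\end{document}
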